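\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KX}{\mathcal K_X}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Perelman's entropy and K\"ahler-Ricci flow]
{Short proofs of two theorems on Perelman's entropy and K\"ahler-Ricci flow
on a Fano manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Tian, Zhang, Zhang and Zhu. First, we
compute the supremum of Perelman's entropy $\lambda(\cdot)$ over the invariant
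K\"ahler metrics in $2\pi c_1(M)$ when the modified K-energy is bounded from
below. The proof is a Bakry-\'Emery computation on the continuity path, and it
does not involve Ricci flow. Secondly, we prove that K\"ahler-Ricci flow with an
invariant initial metric converges exponentially to a K\"ahler-Ricci soliton
whenever one exists. We use neither Perelman's estimates along the flow nor an
inequality of Moser-Trudinger type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a Fano manifold of complex dimension $n$, and let $X$ be the extremal
holomorphic vector field for K\"ahler-Ricci solitons on $M$ \cite{TZhu2}. We
write $\KX$ for the set of K\"ahler metrics in $2\pi c_1(M)$ which are invariant
under $\operatorname{Im}X$, and $V$ for their volume. The purpose of this paper
is to give simpler proofs of the two main theorems of \cite{TZZZ}. The first
concerns Perelman's entropy $\lambda(\cdot)$ \cite{Pe}.

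\begin{theorem}\label{thm1}
If the modified K-energy is bounded from below on $\KX$, then
\[
\sup_{\omega\in\KX}\lambda(\omega)=(2\pi)^{-n}\,[\,nV-N_X(c_1(M))\,].
\]
\end{theorem}

The invariant $N_X(c_1(M))$ is recalled in Section 1. No soliton is assumed to
exist in Theorem \ref{thm1}. The second theorem describes the flow when one does
exist.

\begin{theorem}\label{thm2}
Suppose that $M$ admits a K\"ahler-Ricci soliton $(\omega_{KS},X)$. Let
$\tilde\omega_t$ solve
$\partial_t\tilde\omega_t=-\Ric(\tilde\omega_t)+\tilde\omega_t$ with
$\tilde\omega_0\in\KX$. Then there are potentials $\varphi_t$, $\varphi_\infty$
and a constant $c>0$ such that
\[
\exp(t\operatorname{Re}X)^*\tilde\omega_t=\omega_{KS}+\ddb\varphi_t,\qquad
\|\varphi_t-\varphi_\infty\|_{C^l}\le C_le^{-ct}\quad\text{for all }l,
\]
and $\omega_{KS}+\ddb\varphi_\infty$ is a K\"ahler-Ricci soliton with respect
to $X$.
\end{theorem}

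In \cite{TZZZ}, Theorem \ref{thm1} is obtained by following the minimizers of
the $W$-functional along the flow. This requires Perelman's estimates for the
Ricci potential and uniform estimates for the minimizers. Dervan and
Sz\'ekelyhidi \cite{DS}, building on He \cite{He}, later computed the supremum
on every Fano manifold by using the structure of singular limits of the flow. We
work instead on the continuity path for solitons. There the weighted Ricci
curvature is at least $s<1$, and the method of Bakry and \'Emery \cite{BE} gives
a logarithmic Sobolev inequality. Its usual form loses a factor $1/s$. By keeping
the trace of the Hessian in the Bochner formula, we replace this factor by an
additive error which tends to zero. This bounds $W$ from below on all test
functions at once.

Theorem \ref{thm2} goes back to Perelman and Tian-Zhu \cite{TZhu3}; see also
\cite{TZhu4,CS}. The shortest proof that we know is due to Guo, Phong and Sturm
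\cite{GPS}. It combines Perelman's estimates, the Moser-Trudinger inequality
modulo automorphisms of Darvas and Rubinstein \cite{DR}, a convergence criterion
from \cite{PSSW2}, and three general estimates for Monge-Amp\`ere equations. We
keep those three estimates, listed as (E1)--(E3) in Section 3, and dispense with
the other three inputs. From the theory of solitons we take only the
uniqueness theorem and the lower bound of the modified Ding functional
\cite{TZhu1,TZhu2}. Very recently, Klemyatin \cite{Kl} avoided Perelman's
estimates in another way, for (twisted) K\"ahler-Einstein manifolds whose
automorphism group has finite center and for initial metrics invariant under a
maximal compact subgroup.

As in \cite{TZhu4,TZZZ}, we join the initial metric to the soliton by a segment
and let the whole segment flow. In place of $\lambda(\cdot)$ we use the
$H$-functional, which is $O(1/t)$ uniformly on the segment. The main point is a
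gap property: a potential with controlled energy and small $H$ cannot be at
distance exactly $1$ from the set of solitons. By connectedness, the whole
segment eventually lies within distance $1$. We deduce the gap from one maximum
principle inequality, adapted from Guedj and Zeriahi \cite{GZ}. They use it to
regularize the flow. We also use it backwards in time, to control the initial
potential by a later one.

The paper is arranged as follows. Section 1 contains a formula for $W$ and the
upper bound of $\lambda(\cdot)$. Theorem \ref{thm1} is proved in Section 2. In
Section 3 we establish the gap property, and in Section 4 we prove Theorem
\ref{thm2}. The last two sections are independent of Section 2.

\section{A formula for the $W$-functional}

For $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j\in\KX$ we use the K\"ahler
conventions
\[
\Delta w=g^{i\bar j}w_{i\bar j},\qquad
\langle\nabla w,\nabla w'\rangle=\operatorname{Re}\,(g^{i\bar j}w_iw'_{\bar j}),
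\qquad R=g^{i\bar j}R_{i\bar j}.
\]
Each of these is half of its Riemannian counterpart. Thus $\lambda(\omega)$ is
the infimum of
\[
W(\omega,f)=(2\pi)^{-n}\int_M(R+|\nabla f|^2+f)e^{-f}\omega^n
\]
over all smooth $f$, invariant or not, with $\int_Me^{-f}\omega^n=V$.

Define real functions $h$ and $\theta$ by $\Ric(\omega)-\omega=\ddb h$ and
$X^i=g^{i\bar j}\theta_{\bar j}$, normalized so that
\[
\mu=V^{-1}e^h\omega^n,\qquad \nu=V^{-1}e^\theta\omega^n
\]
are probability measures. The modified Ricci potential is
$u=h-\theta=\log(\mu/\nu)$. It vanishes exactly when $\omega$ is a soliton with
respect to $X$. The operator $L=\Delta+\langle\nabla\theta,\nabla\,\cdot\,\rangle$
satisfies
\[
\int_M w\,Lw'\,d\nu=-\int_M\langle\nabla w,\nabla w'\rangle\,d\nu,
\]
and it equals $\Delta+X$ on $\operatorname{Im}X$-invariant functions.

For each holomorphic vector field $Y$, the modified Futaki invariant
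$F_X(Y)=\int_MY(u)\,d\nu$ is independent of $\omega\in\KX$ \cite{TZhu2}. The
only property of the extremal field that we need for Theorem \ref{thm1} is
$F_X(X)=0$.

Fix $\omega\in\KX$. Let $\cP$ be the convex set of smooth
$\operatorname{Im}X$-invariant functions $\varphi$ with
$\omega_\varphi=\omega+\ddb\varphi>0$. A subscript $\varphi$ indicates that a
quantity belongs to $\omega_\varphi$. In particular,
$\mu_\varphi=e^{-\varphi}\mu_0/\int_Me^{-\varphi}d\mu_0$. The modified K-energy
$\mathcal M$ is the functional on $\cP$ with variation
$\delta\mathcal M=-\int_M\delta\varphi\,L_\varphi u_\varphi\,d\nu_\varphi$. Put
\[
b=\osc\theta,\qquad m=n+b,\qquad N=\int_M\theta\,d\nu,\qquad N_X(c_1(M))=VN.
\]
The following facts are well known; we include their proofs.

\begin{lemma}\label{basic}
We have $\theta_\varphi=\theta+X\varphi$, and this function has the same range
as $\theta$. The number $N$ is independent of the metric. For every metric in
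$\KX$,
\begin{equation}\label{theta}
L\theta+\theta+Xu=N.
\end{equation}
Finally, for all $\varphi,\psi\in\cP$,
\begin{equation}\label{Lbound}
|X(\varphi-\psi)|\le b,\qquad L_\varphi(\varphi-\psi)\le m.
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta+X\varphi$ is a potential of $X$ for $\omega_\varphi$. The
variation of $e^{\theta+X\varphi}\omega_\varphi^n$ is $L_\varphi\delta\varphi$
times this measure, so its mass is constant. Hence
$\theta_\varphi=\theta+X\varphi$ and
$\delta\nu_\varphi=(L_\varphi\delta\varphi)\nu_\varphi$. Consequently
$\delta N=\int_M(X\delta\varphi+\theta_\varphi L_\varphi\delta\varphi)
\,d\nu_\varphi=0$.

At an extremum of $\theta$ or of $\theta_\varphi$ the field $X$ vanishes, so the
two functions agree there. They therefore have the same range. This gives
\eqref{Lbound}, because $X(\varphi-\psi)=\theta_\varphi-\theta_\psi$ and
$\Delta_\varphi(\varphi-\psi)=n-\tr_{\omega_\varphi}\omega_\psi\le n$.

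Since $X$ is holomorphic,
$(\Delta\theta)_{\bar j}=-R_{i\bar j}X^i=-(\theta+Xh)_{\bar j}$. Thus
$\Delta\theta+\theta+Xh=L\theta+\theta+Xu$ is constant. Its integral against
$\nu$ is $N+F_X(X)=N$.
\end{proof}

For a smooth function $v$ with $\int_Me^{-v}d\nu=1$, we denote the entropy and
the Fisher information of $e^{-v}\nu$ by
\[
S(v)=-\int_Mve^{-v}d\nu,\qquad I(v)=\int_M|\nabla v|^2e^{-v}d\nu .
\]

\begin{proposition}\label{formula}
For $\omega\in\KX$ and $f=v-\theta$,
\begin{equation}\label{W}
\frac{(2\pi)^n}{V}\,W(\omega,f)=n-N+\int_M(Lu)e^{-v}d\nu+I(v)-S(v).
\end{equation}
In particular, $\lambda(\omega)\le(2\pi)^{-n}V(n-N)$.
\end{proposition}

\begin{proof}
We have $V^{-1}e^{-f}\omega^n=e^{-v}\nu$ and $R=n+\Delta u+\Delta\theta$, so
\[
R+|\nabla f|^2+f=n+\Delta u+L\theta-\theta
-2\langle\nabla\theta,\nabla v\rangle+|\nabla v|^2+v.
\]
Integration by parts gives
\begin{equation}\label{parts}
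\int_M\langle\nabla\theta,\nabla v\rangle e^{-v}d\nu=\int_M(L\theta)e^{-v}d\nu.
\end{equation}
By \eqref{theta}, $\Delta u-L\theta-\theta=Lu-N$, and \eqref{W} follows. For the
last assertion take $v=0$, which is the test function used in \cite{TZZZ}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In view of \eqref{W}, we look for metrics on which both $Lu$ and $I-S$ are almost
nonnegative. The next lemma deals with $I-S$.

\begin{lemma}\label{lsi}
Suppose that $\omega\in\KX$ satisfies $\Ric(\omega)-\ddb\theta\ge s\omega$ for
some $0<s\le1$, and that $L\theta\le2m$. Then
\[
S(v)\le I(v)+4m\,(s^{-1}-1)
\]
for every smooth $v$ with $\int_Me^{-v}d\nu=1$.
\end{lemma}

\begin{proof}
Let $e^{-v}$ evolve by the heat equation of $L$ on the fixed metric $\omega$.
Then $\partial_tv=Lv-|\nabla v|^2$, and $v\to0$ smoothly as $t\to\infty$. Since
$X$ is holomorphic, $\nabla\nabla\theta=0$, and the Bochner formula reads
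\[
L|\nabla v|^2-2\langle\nabla v,\nabla Lv\rangle
=|\nabla\nabla v|^2+|\nabla\bar\nabla v|^2
+(R_{i\bar j}-\theta_{i\bar j})v_{\bar i}v_j .
\]
As in \cite{BE}, integration by parts gives $S'=-I$ and
\[
-I'=\int_M\big(L|\nabla v|^2-2\langle\nabla v,\nabla Lv\rangle\big)e^{-v}d\nu
\ge sI+\frac1n\int_M(\Delta v)^2e^{-v}d\nu .
\]
On the other hand, $\int_M(Lv)e^{-v}d\nu=I$, so \eqref{parts} yields
\[
\int_M(\Delta v)e^{-v}d\nu=I-\int_M(L\theta)e^{-v}d\nu\ge I-2m .
\]
Thus $-I'\ge sI$ at all times. When $I\ge4m$, the Cauchy-Schwarz inequality also
gives $-I'\ge I^2/4n\ge I$. Let $t_0\ge0$ be the first time at which $I\le4m$.
Then
\[
S(0)=\int_0^\infty I\,dt\le I(0)-I(t_0)+s^{-1}I(t_0)\le I(0)+4m(s^{-1}-1).
\qedhere
\]
\end{proof}

The metrics are supplied by the continuity path
\begin{equation}\label{path}
\nu_{\varphi_s}=e^{-s\varphi_s}\mu_0,\qquad\varphi_s\in\cP .
\end{equation}
We use the following standard form of the Bando-Mabuchi argument \cite{BM}:
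\emph{if $\mathcal M$ is bounded from below, then \eqref{path} has a smooth
solution for every $0\le s<1$.} See \cite[Section 6]{WZ}, or
\cite[Sections 3 and 4]{Li}.

We recall the reason. The path starts at $s=0$ by \cite{Zhu}. It can be
continued as long as the weighted Aubin functional
$K(s)=(\tilde I-\tilde J)(\varphi_s)$ remains bounded \cite{TZhu1,CTZ}. Along
the path, $K'\ge0$ and $\frac{d}{ds}\mathcal M(\varphi_s)=-(1-s)K'$. Hence
$(1-s)(K(s)-K(0))\le\mathcal M(\varphi_0)-\inf\mathcal M$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<s<1$ and $\varphi=\varphi_s$. Equation \eqref{path} says that
$u_\varphi=-(1-s)\varphi+\text{const}$. It follows that
\[
\Ric(\omega_\varphi)-\ddb\theta_\varphi=s\omega_\varphi+(1-s)\omega
\ge s\omega_\varphi .
\]
By Lemma \ref{basic}, it also follows that
\[
L_\varphi u_\varphi\ge-(1-s)m,\qquad
L_\varphi\theta_\varphi=N-\theta_\varphi+(1-s)X\varphi\le2b\le 2m.
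\]
We apply Lemma \ref{lsi} to $\omega_\varphi$ and take the infimum over $v$ in
\eqref{W}. This gives
\[
\frac{(2\pi)^n}{V}\,\lambda(\omega_{\varphi_s})\ge n-N-5m\,(s^{-1}-1).
\]
Letting $s\to1$ and using the upper bound in Proposition \ref{formula}, we
obtain the theorem.
\end{proof}

\section{Estimates along the modified flow}

From now on the background metric is $\omega=\omega_{KS}$, so that
$\mu_0=\nu_0$ and $F_X\equiv0$. We identify $\KX$ with
\[
\cP_0=\Big\{\varphi\in\cP:\ \int_Me^{-\varphi}d\mu_0=1\Big\}.
\]
The difference of two elements of $\cP_0$ vanishes somewhere. On $\cP$ we
consider the functionals
\[
E(\varphi)=\int_0^1\!\!\int_M\varphi\,d\nu_{s\varphi}\,ds,\qquad
H(\varphi)=\int_Mu_\varphi\,d\mu_\varphi .
\]
The first satisfies $\delta E=\int_M\delta\varphi\,d\nu_\varphi$, and $-E$ is the
modified Ding functional on $\cP_0$. The second is the entropy of $\mu_\varphi$
relative to $\nu_\varphi$. Thus $H\ge0$, with equality only at solitons.

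We quote three facts about Fano manifolds.
\begin{enumerate}
\item[(F1)] Any two solitons with respect to $X$ differ by an automorphism of
$M$ \cite{TZhu1}.
\item[(F2)] If a soliton exists, the modified Ding functional is bounded from
below \cite{TZhu2}. In other words, $\sup_{\cP_0}E<\infty$.
\item[(F3)] For every metric in $2\pi c_1(M)$ and every real $w\in W^{1,2}$,
\[
\Var_\mu(w):=\int_M\Big(w-\int_Mw\,d\mu\Big)^2d\mu\le\int_M|\nabla w|^2d\mu .
\]
If equality holds, then $w$ is smooth and $g^{i\bar j}w_{\bar j}\partial_i$ is
holomorphic (Futaki \cite{Fu}).
\end{enumerate}
We also quote three general estimates. In each of them $\varphi$ is smooth,
$\omega_\varphi>0$, and $C$ depends only on $(M,\omega)$ and on the numbers in
the statement.
\begin{enumerate}
\item[(E1)] If $\sup\varphi=0$, $\int_M(-\varphi)\omega_\varphi^n\le B$ and
$p>0$, then $\int_Me^{-p\varphi}\omega^n\le C$ (the uniform Skoda theorem
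\cite{Ze}, \cite[Proposition 1.4]{BBEGZ}).
\item[(E2)] If $\|\omega_\varphi^n/\omega^n\|_{L^2(\omega^n)}\le B$, then
$\osc\varphi\le C$ (Ko\l odziej \cite{Ko}).
\item[(E3)] Let $\osc\varphi\le B$, $0<t\le\frac14$ and $l\ge0$. The
K\"ahler-Ricci flow $\tilde\omega_t$ starting at $\omega_\varphi$ satisfies
$\tilde\omega_t\ge C^{-1}\omega$ and $\|\tilde\omega_t\|_{C^l(\omega)}\le C$.
This is the parabolic form of the estimates of Yau and Evans-Krylov; see
\cite[Sections 2--4]{GZ}, which follows \cite{ST} and is written for the
unnormalized flow.
\end{enumerate}

Let $G$ be the group of automorphisms of $M$ which preserve $X$. It acts on
$\KX$ by pull-back. On $\cP_0$ the action has the form
$\sigma\cdot\varphi=\varphi\circ\sigma+\sigma\cdot0$, and $\mu$, $\nu$, $u$ are
pulled back by $\sigma$. In particular $H$ is $G$-invariant.

So is $E$. Indeed, $E(\sigma\cdot\varphi)-E(\varphi)$ has zero variation, so it
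is a constant $\chi$. Then $E(\sigma^j\cdot0)=j\chi$ for all $j\in\mathbb Z$, and
(F2) forces $\chi=0$.

A soliton determines its vector field, so the automorphism in (F1) lies in $G$.
Hence the solitons in $\cP_0$ form the orbit $G\cdot0$. We measure the distance
to this orbit in a one-sided way:
\[
d(\varphi)=\inf_{\psi\in G\cdot0}\ \sup_M(\varphi-\psi),\qquad\varphi\in\cP_0 .
\]
The function $d$ is nonnegative, $G$-invariant and $1$-Lipschitz for the
$C^0$-norm, and $d(0)=0$.

The K\"ahler-Ricci flow exists for all time \cite{Ca}, and it preserves $\KX$.
After pull-back by $\exp(t\operatorname{Re}X)$ it becomes the modified flow
$\partial_t\omega_t=-\ddb u$, which commutes with $G$. Its potentials
$\varphi_t\in\cP_0$ satisfy $\int_M\dot\varphi\,d\mu_\varphi=0$. Therefore
\begin{equation}\label{flow}
\dot\varphi=H-u=\log\frac{\omega_\varphi^n}{\omega^n}+X\varphi+\varphi+H,
\end{equation}
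where $H=H(\varphi_t)$. Along the flow we usually omit subscripts.

Any two solutions satisfy
\begin{equation}\label{stable}
\|\varphi_t-\psi_t\|_{C^0}\le2e^t\|\varphi_0-\psi_0\|_{C^0}.
\end{equation}
To see this, remove the term $H$ from \eqref{flow} by adding to each solution a
function of $t$ which vanishes at $t=0$. The maximum principle then gives the
bound with the factor $e^t$, and restoring the normalization at most doubles it.

The monotonicity of $H$ in the next lemma is found in \cite{Pa,PSSW1,He}. Its
comparison with the Ding functional appears in \cite{Do}.

\begin{lemma}\label{mono}
Along \eqref{flow} we have $E'\ge H$ and
\begin{equation}\label{Hdot}
H'=\Var_\mu(u)-\int_M|\nabla u|^2d\mu\le0 .
\end{equation}
Consequently $tH(\varphi_t)\le\sup_{\cP_0}E-E(\varphi_0)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\int_Mu\,d\nu\le\log\int_Me^ud\nu=0$. Hence
$E'=\int_M(H-u)\,d\nu\ge H$. Next, $\dot\mu=(u-H)\mu$ and $\dot\nu=-(Lu)\nu$, so
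$\dot u=u-H+Lu$. Therefore
\[
H'=\int_M(Lu)e^u\,d\nu+\int_Mu(u-H)\,d\mu
=-\int_M|\nabla u|^2d\mu+\Var_\mu(u),
\]
which is nonpositive by (F3). The last assertion follows by integration.
\end{proof}

The following inequality is the version of \cite[Proposition 3.1]{GZ} for the
modified flow.

\begin{lemma}\label{key}
Every solution of \eqref{flow} satisfies
\begin{equation}\label{back}
\varphi_0+(1-e^{-t})\dot\varphi_t\le\varphi_t+mt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Box=\partial_t-L_{\varphi_t}$. Differentiating \eqref{flow}, we get
$\Box\dot\varphi=\dot\varphi+H'\le\dot\varphi$. Hence
$\Box\big((1-e^{-t})\dot\varphi\big)\le\dot\varphi$. By \eqref{Lbound},
$\Box(\varphi_t-\varphi_0+mt)\ge\dot\varphi$. Both functions vanish at $t=0$, so
the maximum principle gives \eqref{back}.
\end{proof}

We can now prove the gap property. Fix the time $\tau=1/(2m)$.

\begin{proposition}\label{gap}
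Let $\varphi^j\in\cP_0$ be a sequence with
\[
\inf_jE(\varphi^j)>-\infty,\qquad d(\varphi^j)\le1,\qquad H(\varphi^j)\to0,
\]
and let $\varphi^j_t$ be the solution of \eqref{flow} starting at $\varphi^j$.
Then, along a subsequence,
\begin{enumerate}
\item[(a)] $\sigma_j\cdot\varphi^j_\tau\to0$ in $C^\infty$ for suitable
$\sigma_j\in G$;
\item[(b)] $\limsup d(\varphi^j)\le\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses and the conclusions are $G$-invariant. We may therefore assume
that $0\le\sup\varphi^j\le2$, and also that $H(\varphi^j)\le1$. All constants
below are independent of $j$.

Put $\phi=\varphi^j-\sup\varphi^j\le0$, so that $E(\phi)\ge-C$. By Lemma
\ref{basic}, $V\nu_{s\phi}\ge e^{\min\theta}s^n\omega_\phi^n$ for $0\le s\le1$.
The definition of $E$ then shows that $\int_M(-\phi)\omega_\phi^n\le C$. So (E1)
gives
\begin{equation}\label{skoda}
\int_Me^{-p\varphi^j}\omega^n\le C_p\qquad\text{for every }p>0 .
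\end{equation}

At a spatial maximum of $\varphi^j_t$, equation \eqref{flow} gives
$\dot\varphi^j_t\le\varphi^j_t+1$. Hence $\varphi^j_t\le3e^t$. Now take $t=\tau/2$
and $q=(1-e^{-t})^{-1}>1$. From \eqref{flow}, \eqref{Lbound} and \eqref{back} we
obtain
\[
\log\frac{\omega_{\varphi^j_t}^n}{\omega^n}\le\dot\varphi^j_t-\varphi^j_t+b
\le(q-1)\varphi^j_t-q\varphi^j+qmt+b\le C-q\varphi^j .
\]
By \eqref{skoda} with $p=2q$ and (E2), we have $\osc\varphi^j_{\tau/2}\le C$.

We run the flow for a further time $\tau/2$ and apply (E3). The modified flow
differs from the usual one by the fixed automorphism
$\exp(\frac\tau2\operatorname{Re}X)$. Thus the metrics
$\omega_{\varphi^j_\tau}$ are uniformly positive and bounded in every $C^l$. The
potentials $\varphi^j_\tau$ are then bounded in every $C^l$ too, since each of
them vanishes somewhere. A subsequence converges smoothly to some
$\psi\in\cP_0$, and $H(\psi)\le\lim H(\varphi^j)=0$. So $\psi\in G\cdot0$, which
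proves (a).

Since $u_\psi=0$, equation \eqref{flow} shows that $\dot\varphi^j_\tau\to0$
uniformly. We use \eqref{back} once more, now at time $\tau$:
\[
d(\varphi^j)\le\sup_M(\varphi^j-\psi)\le m\tau+o(1)=\tfrac12+o(1).
\]
This proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $\varphi_t$ be the solution of \eqref{flow} with
$\omega_{\varphi_0}=\tilde\omega_0$. We first prove convergence modulo $G$.

\begin{proposition}\label{modG}
Every sequence $t_j\to\infty$ has a subsequence along which
$\sigma_j\cdot\varphi_{t_j}\to0$ in $C^\infty$ for suitable $\sigma_j\in G$.
\end{proposition}

\begin{proof}
For $0\le s\le1$, let $\varphi^s_t$ be the solution of \eqref{flow} with initial
metric $(1-s)\omega+s\tilde\omega_0$. Then $\varphi^0_t=0$ and
$\varphi^1_t=\varphi_t$. By Lemma \ref{mono} and (F2), there is a constant $C$
independent of $s$ and $t$ such that
\[
E(\varphi^s_t)\ge-C,\qquad H(\varphi^s_t)\le C/t .
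\]

We claim that $d(\varphi_t)\le1$ for all large $t$. Otherwise
$d(\varphi^1_{T_j})>1$ for a sequence $T_j\to\infty$. The function
$s\mapsto d(\varphi^s_{T_j})$ is continuous by \eqref{stable}, and it vanishes
at $s=0$. So $d(\varphi^{s_j}_{T_j})=1$ for some $s_j$. This contradicts
Proposition \ref{gap}(b), and the claim follows.

It remains to apply Proposition \ref{gap}(a) to the sequence
$\varphi_{t_j-\tau}$.
\end{proof}

In particular, $\|u\|_{C^0}\to0$ as $t\to\infty$. Moreover, for large $t$ the
metrics $\omega_{\varphi_t}$ have uniformly bounded geometry to each order, and
each norm $\|u\|_{C^l(\omega_{\varphi_t})}$ is bounded.

To obtain a rate we improve (F3) for the function $u$. The idea of combining a
spectral gap with the vanishing of $F_X$ comes from \cite{PSSW1,PSSW2}.

\begin{lemma}\label{spectral}
There is $\delta>0$ such that, for all large $t$,
\[
\int_M|\nabla u|^2d\mu\ge(1+\delta)\Var_\mu(u).
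\]
\end{lemma}

\begin{proof}
Otherwise there are times $t_j\to\infty$ at which
$\int_M|\nabla u|^2d\mu<(1+1/j)\Var_\mu(u)$. By Proposition \ref{modG}, we may
pull back by elements of $G$ and assume that the corresponding metrics
$\omega_j\in\KX$ converge smoothly to $\omega$. The functions
\[
w_j=(u_j-H_j)\big/\sqrt{\Var_{\mu_j}(u_j)}
\]
are bounded in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$ and
strongly in $L^2$ to a function $w$ with
\[
\int_M|\nabla w|^2d\mu_0\le1=\Var_{\mu_0}(w).
\]
Thus equality holds in (F3), and $Y=g^{i\bar k}w_{\bar k}\partial_i$ is
holomorphic. Since $F_X(Y)=0$, we have $\int_MY(w_j)\,d\nu_j=0$ for every $j$.
In the limit,
\[
0=\int_MY(w)\,d\nu_0=\int_M|\nabla w|^2d\mu_0=1,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t$ be so large that $|u|\le1$. Since
$\int_Me^{-u}d\mu=\int_Me^ud\nu=1$, Taylor's formula gives
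\begin{gather*}
H\le e^H-1=\int_M\big(e^{-(u-H)}-1+(u-H)\big)\,d\mu\le C\Var_\mu(u),\\
H=\int_M(ue^u-e^u+1)\,d\nu\ge C^{-1}\int_Mu^2d\nu .
\end{gather*}
By \eqref{Hdot} and Lemma \ref{spectral},
$H'\le-\delta\Var_\mu(u)\le-\delta H/C$ for large $t$. Hence $H$ and
$\|u\|_{L^2(\nu)}$ decay exponentially.

We interpolate, using $\|u\|_{W^{r,2}}^2\le C_r\|u\|_{L^2}\|u\|_{W^{2r,2}}$ and
the Sobolev embedding for $\omega_{\varphi_t}$. The constants are uniform by
Proposition \ref{modG}. This gives $c>0$ such that
\[
\|u\|_{C^l(\omega_{\varphi_t})}\le C_le^{-ct}\qquad\text{for all }l .
\]

Now $\partial_t\omega_{\varphi_t}=-\ddb u$. Integrating in $t$, we see that the
metrics $\omega_{\varphi_t}$ are uniformly equivalent to $\omega$. Integrating
the equation for the Christoffel symbols and arguing by induction on $l$, as in
\cite[Sections 14 and 17]{Ha}, we see that they are bounded in every
$C^l(\omega)$. The decay of $u$ therefore holds in the fixed norms
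$C^l(\omega)$.

By \eqref{flow}, $\|\dot\varphi_t\|_{C^l(\omega)}\le C_le^{-ct}$. So $\varphi_t$
converges exponentially in every $C^l$ to some $\varphi_\infty\in\cP_0$ with
$u_{\varphi_\infty}=0$. This is the required soliton.
\end{proof}

\begin{remark}\rm
The proof of Theorem \ref{thm1} produces a maximizing family with the explicit
error $O(1-s)$. It does not address two further results, neither of which is
needed above: that every invariant flow is also maximizing
\cite[Proposition 3.1]{TZZZ}, and that the supremum is unchanged when
non-invariant metrics are allowed \cite{DS}.
\end{remark}

\end{document}
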